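\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lambda_*}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title{The large deviations of the BBM range and of its leaders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a large deviation principle for the whole space-time range of branching Brownian motion, in every dimension. The rate function is the value of a Steiner-type problem for trees. The range determines the exponential order of the local particle numbers, so the principle extends to these as well. Exponential rates were previously computed one statistic at a time: the maximum, a level set, the distance between the two leaders. As applications, we obtain an explicit sample path principle for the maximum, the joint large deviations of the first $k$ gaps in the extremal process, and a phase transition in the distance between the two leaders at finite time.
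\end{abstract}

\section{Introduction}

Our object is a branching Brownian motion (BBM) in $\R^d$, $d\ge1$, issued from one particle at the origin. Particles follow independent Brownian motions with generator $\Delta$, so each coordinate has variance $2t$ at time $t$. At rate $1$, a particle is replaced by $k$ particles with probability $p_k$. Our standing assumptions are
\begin{equation}\label{eq:hyp}
p_0=p_1=0,\qquad p_2>0,\qquad \sum_k k^jp_k<\infty\quad\text{for all }j\ge1.
\end{equation}
They include binary branching. We write $n(t)$ for the number of particles at time $t$ and $X_v(t)$ for their positions, and we set
\[
N=\sum_k kp_k,\qquad \ls=\sqrt{N-1},\qquad c_*=2\ls,\qquad \theta_\pm=\sqrt N\pm\sqrt{N-1}.
\]

When $d=1$, we order the positions as $x_1(t)\ge x_2(t)\ge\cdots$. By the work of Bramson~\cite{Bramson}, the leader $x_1(t)$ is within $O(1)$ of
\[
m(t)=c_*t-\frac{3}{2\ls}\log(t+1).
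\]
Seen from $m(t)$, the particles converge in law to the extremal process~\cite{ABBS,ABK}. We denote the limit of $x_i(t)-x_{i+1}(t)$ by $d_{i,i+1}$. For binary branching, Brunet and Derrida~\cite{BD} predicted that $\P(d_{12}>a)$ decays at the exponential rate $\theta_+=1+\sqrt2$, and this was proved by Cortines, Hartung and Louidor~\cite{CHL}. Berestycki, Brunet, Graham, Mytnik, Roquejoffre and Ryzhik~\cite{BBGMRR} then found the sharp asymptotics, with the rate $\theta_+$ and an algebraic prefactor, for general offspring laws.

The argument of~\cite{BBGMRR} starts from McKean's observation~\cite{McK} that $H(t,x)=\P(x_1(t)\ge x)$ solves the Fisher--KPP equation
\begin{equation}\label{eq:kpp}
\partial_tH=\Delta H+f(H),\qquad f(u)=1-u-\sum_kp_k(1-u)^k.
\end{equation}
The gap is encoded in a solution of the linearized equation $\partial_tz=\Delta z+f'(H)z$. On large scales the coefficient $f'(H)$ takes only the two values $f'(0)=\ls^2$ and $f'(1)=-1$. In terms of particles, a lineage gains $\ls^2$ per unit time where its offspring are harmless, and it loses $1$ per unit time where they would spoil the event under study.

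In this paper we show that these two values govern all large deviations of the macroscopic picture of BBM. The picture up to a large time $T$ is the rescaled range
\[
\cR_T(t)=\big\{X_v(tT)/T:\ v\text{ alive at time }tT\big\},\qquad t\in[0,1].
\]
It belongs to the space $\cS$ of continuous maps from $[0,1]$ to the nonempty compact subsets of $\R^d$. We equip $\cS$ with the metric $\rho(R,R')=\sup_t d_{\rm H}(R(t),R'(t))$, where $d_{\rm H}$ is the Hausdorff distance, and we identify $R\in\cS$ with its graph in $[0,1]\times\R^d$. Typically, the descendants of a particle at $(s,y)$ fill the cone
\[
\cC(s,y)=\big\{(t,x):\ s\le t\le1,\ |x-y|\le c_*(t-s)\big\}.
\]
Given $R\in\cS$, we define its \emph{core} and its potential by
\begin{equation}\label{eq:core}
D_R=\{p:\ \cC(p)\subset R\},\qquad
V_R=\begin{cases}-\ls^2&\text{on }D_R,\\ 1&\text{off }D_R.\end{cases}
\end{equation}
The core is a closed subset of $R$, and it contains the cone of each of its points.

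A \emph{tree} $\cT$ rooted at $(s,y)$ consists of finitely many continuous \emph{lineages} $\gamma_i:[s,1]\to\R^d$ with $\gamma_i(s)=y$, and of separation times $\sigma_{ij}=\sigma_{ji}\in[s,1]$, such that
\[
\sigma_{ii}=1,\qquad \sigma_{ij}\ge\min\{\sigma_{il},\sigma_{lj}\},\qquad \gamma_i=\gamma_j\ \text{ on }[s,\sigma_{ij}].
\]
We glue the lineages $i$ and $j$ along $[s,\sigma_{ij}]$, and $\int_\cT$ denotes the time integral in which each glued portion is counted once. The tree \emph{visits} a set $P$ if every point of $P$ lies on the graph of some lineage. If all lineages are in $H^1$ and have their graphs in $R$, the action of the tree is
\begin{equation}\label{eq:action}
A_R(\cT)=\int_\cT\Big(\frac{|\dot\gamma|^2}4+V_R(t,\gamma)\Big)_+\dd t.
\end{equation}
Otherwise $A_R(\cT)=+\infty$. Finally, let
\begin{equation}\label{eq:I}
I(R)=\sup_{P\subset R\text{ finite}}\ \inf\big\{A_R(\cT):\ \cT\text{ is rooted at }(0,0)\text{ and visits }P\big\}.
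\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
As $T\to\infty$, the range $\cR_T$ satisfies the large deviation principle in $(\cS,\rho)$ with speed $T$ and good rate function $I$. That is, the sublevel sets of $I$ are compact and, for every Borel set $E\subset\cS$,
\[
-\inf_{E^\circ}I\le\liminf_{T\to\infty}\frac1T\log\P(\cR_T\in E)\le\limsup_{T\to\infty}\frac1T\log\P(\cR_T\in E)\le-\inf_{\overline E}I.
\]
\end{theorem}

There are thus only two mechanisms of finite exponential cost. A lineage may outrun the speed $c_*$ while it branches freely, at the price $|\dot\gamma|^2/4-\ls^2$. Or it may travel alone, at the price $|\dot\gamma|^2/4+1$. For example, a segment from the origin with velocity $|v|>c_*$, together with the cones of all its points, forms a Mach cone of cost $|v|^2/4-\ls^2$.

The range also determines how many particles there are. For $p=(s,y)$ and $t>s$, let
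\[
\phi_p(t,x)=\ls^2(t-s)-\frac{|x-y|^2}{4(t-s)},\qquad
h_R(t,x)=\sup\big(\{0\}\cup\{\phi_{(s,y)}(t,x):\ (s,y)\in D_R,\ s<t\}\big).
\]
The next theorem says that there are about $e^{Th_R(t,x)}$ particles near $x\in R(t)$ when $\cR_T$ is near $R$, however unlikely $R$ may be.

\begin{theorem}\label{thm:density}
Let $t\in(0,1]$, let $g:\R^d\to\R$ be continuous, and set
\[
F_T=\frac1T\log\sum_ve^{Tg(X_v(tT)/T)},\qquad F_R=\sup_{x\in R(t)}\big[g(x)+h_R(t,x)\big].
\]
Then $(\cR_T,F_T)$ satisfies the large deviation principle in $\cS\times\R$ with speed $T$. The rate function is good; it equals $I(R)$ at $(R,F_R)$ and $+\infty$ elsewhere. The same holds jointly for finitely many pairs $(t,g)$.
\end{theorem}

We give three applications to the leaders in $d=1$. The first is an analogue of Schilder's theorem for the maximum. For a continuous $\xi:[0,1]\to\R$, let
\[
O_\xi=\big\{t:\ \xi(t')<\xi(t)+c_*(t'-t)\text{ for some }t'\in(t,1]\big\}.
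\]

\begin{theorem}\label{thm:path}
The path $t\mapsto x_1(tT)/T$ satisfies the large deviation principle in $C([0,1])$ with speed $T$ and good rate function
\[
I_1(\xi)=\int_0^1\Big(\frac{\dot\xi^2}4-\ls^2+N\one_{O_\xi}(t)\Big)\dd t\qquad\text{if }\xi\in H^1,\ \xi(0)=0,
\]
and $I_1(\xi)=+\infty$ otherwise.
\end{theorem}

The second concerns the extremal process. Here a \emph{forest} is a finite family of trees in $(-\infty,0]\times\R$, each rooted at some point $(-s,0)$ with $s\ge0$, whose lineages end at time $0$. For $w_1\ge\dots\ge w_k\ge0$, let
\begin{equation}\label{eq:J}
J(w)=\inf\Big\{\int_{\mathcal F}\Big(1+\frac{(c_*+\dot\gamma)^2}4\Big)\dd t:\ \mathcal F\text{ is a forest that visits }(0,w_1),\dots,(0,w_k)\Big\}.
\end{equation}
Straight edges are optimal, so this is a finite-dimensional problem.

\begin{theorem}\label{thm:tip}
Fix $k\ge1$. As $L\to\infty$ and $t/L\to\infty$, the vector
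\[
W_{t,L}=L^{-1}\big(x_i(t)-x_{k+1}(t)\big)_{1\le i\le k}
\]
satisfies the large deviation principle with speed $L$ and good rate function $J$. So does its limit in law as $t\to\infty$ at fixed $L$. We have $J(w_1)=\theta_+w_1$ for $k=1$. For $k=2$ and $a,b>0$,
\begin{equation}\label{eq:two}
\lim_{L\to\infty}\frac1L\log\P(d_{12}>aL,\ d_{23}>bL)=-\min\Big\{\theta_+(a+2b),\ \theta_+b+\frac a2\Big(\theta_++\sqrt{4N-\theta_-^2}\,\Big)\Big\}.
\end{equation}
\end{theorem}

For binary branching, the square root in \eqref{eq:two} is $\sqrt{5+2\sqrt2}$. The first term corresponds to two leaders that leave the front separately. In the second, they leave as one particle and split on the way.

The third application shows where the exponent $\theta_+$ stops being valid at finite time.

\begin{theorem}\label{thm:gap}
Let $a_c=(\theta_+-2^{-1/2})^{-1}$. For every $a>0$,
\[
-\lim_{T\to\infty}\frac1T\log\P\big(n(T)\ge2,\ x_1(T)-x_2(T)\ge aT\big)=
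\begin{cases}\theta_+a&\text{if }a\le a_c,\\ 1+a/\sqrt2&\text{if }a_c\le a\le\sqrt8,\\ 2+a^2/8&\text{if }a\ge\sqrt8.\end{cases}
\]
\end{theorem}

To prove Theorem~\ref{thm:main}, we count the trees contained in the genealogy. This gives an action without the positive part in \eqref{eq:action}, which may well be negative. A geometric argument then shows that negative contributions never help.

Several particular exponents were known. Upper deviations of the maximum go back to Chauvin and Rouault~\cite{CR}, and lower deviations to Derrida and Shi~\cite{DS}. A\"id\'ekon, Hu and Shi~\cite{AHS} treated unusually large level sets, and \"Oz~\cite{Oz} unusually small local masses. For the extremal process, the case $k=1$ of Theorem~\ref{thm:tip} is contained in~\cite{CHL,BBGMRR}. The lineage that travels alone is the mechanism behind~\cite{BD,DS,BBGMRR}. The closest general result is that of Lee~\cite{Lee} on the probability that some lineage follows a prescribed path; see also~\cite{HH}. The supremum over initial portions of the path which appears there is the one-lineage form of our Proposition~\ref{prop:moment}. Such formulas are also familiar from the geometric optics of \eqref{eq:kpp}~\cite{Freidlin,ES}. To our knowledge, no large deviation principle for the range or the density profile was available. The deviations of the empirical distribution studied in~\cite{LP,ZZ} belong to a different regime. A result of a similar spirit for another model is the principle of Das, Dauvergne and Vir\'ag~\cite{DDV} for the directed landscape.

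All our statements are at exponential order; they do not recover the prefactor of~\cite{BBGMRR}. We also do not treat offspring laws with $p_2=0$ or with heavy tails, for which we expect other rate functions.

Regarding notation, $B(x,r)$ is an open ball, $\overline B(x,r)$ is its closure, and $D_R(t)$ is the slice of $D_R$ at time $t$. The positive constants $C$ and $c$ never depend on $T$, $L$ or $t$, but their values are not fixed.

\section{Outline of the proof of Theorem~\ref{thm:main}}

Until Section~\ref{sec:leaders}, the times and positions of particles are divided by $T$ unless we call them \emph{real}. The letter $r$ always denotes a real time.

\subsection*{Some classical estimates}

Let $n(r;v,\zeta)$ be the number of particles in $B(rv,\zeta r)$ at the real time $r$. Let $\cG_K$ be the event that the rescaled ancestral paths $\gamma$ of all particles satisfy $|\gamma(t)-\gamma(s)|\le K|t-s|^{1/3}$ on $[0,1]$. The following facts are standard. Proofs and references are in Appendix~\ref{sec:app}.

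\begin{lemma}\label{lem:basic}
Let $\eps,\zeta>0$.
\begin{enumerate}
\item[\rm(a)] For $M,j\ge1$, we have $\P(n(r)\le M)\le Me^{-r}$ and $\E[n(r)^j]\le C_je^{j\ls^2r}$.
\item[\rm(b)] $\P(\rho(\cR_T,\cC(0,0))<\eps)\to1$. Moreover,
\[
\P\big(\cR_T(t)\not\subset\overline B(0,c_*t+\eps)\text{ for some }t\in[0,1]\big)\le C_\eps e^{-\ls\eps T/2}.
\]
\item[\rm(c)] If $|v|<c_*$, then $\P\big(n(r;v,\zeta)\ge e^{(\ls^2-|v|^2/4-\zeta)r}\big)\to1$ as $r\to\infty$. For every $v\in\R^d$,
\[
\liminf_{r\to\infty}\frac1r\log\P\big(n(r;v,\zeta)\ge1\big)\ge-\Big(\frac{|v|^2}4-\ls^2\Big)_+.
\]
\item[\rm(d)] $\P(\cG_K^c)\le Ce^{(\ls^2-cK^2)T}$, with $C$ and $c$ independent of $K$.
\end{enumerate}
\end{lemma}

\subsection*{A reduction to small balls}

On $\cG_K$, the map $t\mapsto\cR_T(t)$ is H\"older continuous with constant $K$ and starts from $\{0\}$. Such maps form a compact subset of $\cS$, so $\cR_T$ is exponentially tight by Lemma~\ref{lem:basic}(d). By \cite[Theorem~4.1.11 and Lemma~1.2.18]{DZ}, it is then enough to show that, for each $R\in\cS$,
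\begin{equation}\label{eq:local}
\lim_{\eps\to0}\liminf_{T\to\infty}\frac1T\log\P\big(\rho(\cR_T,R)<\eps\big)=\lim_{\eps\to0}\limsup_{T\to\infty}\frac1T\log\P\big(\rho(\cR_T,R)<\eps\big)=-I(R).
\end{equation}
We denote the middle quantity by $-\kappa(R)$.

\subsection*{A first moment computation}

If $\cR_T$ is close to $R$ and $P\subset R$ is finite, the genealogy contains a tree that passes near $P$. Let us estimate the expected number of such trees. The motion of a lineage costs $|\dot\gamma|^2/4$, and population growth contributes $-\ls^2$. Outside the core, however, a lineage cannot have many descendants, since one of them would fill its cone and leave $R$. There, $-\ls^2$ is replaced by $1$. This leads to the \emph{signed action}
\[
\widetilde A_R(\cT)=\int_\cT\ell\dd t,\qquad \ell=\frac{|\dot\gamma|^2}4+V_R(t,\gamma).
\]
A \emph{pruning} $\cT'$ of $\cT$ is obtained by stopping each lineage at some time of our choice and taking the union of these initial portions. If the genealogy contains a tree, it contains all of its prunings, so each of them gives an upper bound.

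\begin{proposition}\label{prop:moment}
Suppose that $\kappa(R)<\infty$, and let $P\subset R$ be finite. There is a tree $\cT$ rooted at $(0,0)$, with $H^1$ lineages contained in $R$, which visits $P$ and satisfies $\widetilde A_R(\cT')\le\kappa(R)$ for every pruning $\cT'$.
\end{proposition}

\subsection*{The positive part of the action}

The signed action decreases only while a lineage moves in the core at a speed below $c_*$. Such a lineage falls behind the boundary of a cone, and it must give back what it gained before it can leave that cone. Meanwhile, every point of the cone can be reached for free. This is the reason for the following deterministic statement.

\begin{proposition}\label{prop:reroute}
Let $\cT$ be a tree rooted at $(0,0)$, with $H^1$ lineages contained in $R$, which visits a finite set $P$. Then
\[
\inf\big\{A_R(\cT^*):\ \cT^*\text{ is rooted at }(0,0)\text{ and visits }P\big\}\le\sup_{\cT'}\widetilde A_R(\cT'),
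\]
where the supremum is over the prunings of $\cT$.
\end{proposition}

In the other direction, a tree can be realized at the price $A_R$.

\begin{proposition}\label{prop:lower}
For all $R\in\cS$ and $\eps>0$,
\[
\liminf_{T\to\infty}\frac1T\log\P\big(\rho(\cR_T,R)<\eps\big)\ge-I(R).
\]
\end{proposition}

Propositions~\ref{prop:moment} and~\ref{prop:reroute} give $I(R)\le\kappa(R)$. Together with Proposition~\ref{prop:lower}, this yields \eqref{eq:local} and hence Theorem~\ref{thm:main}. Changing $T$ into a multiple of $T$ shows that the theorem holds, with the same formulas, on any bounded time interval in place of $[0,1]$.

The three propositions are proved in Sections~\ref{sec:moment}, \ref{sec:reroute} and~\ref{sec:lower}. Section~\ref{sec:density} contains the proof of Theorem~\ref{thm:density}, and Section~\ref{sec:leaders} the applications.

\section{The first moment bound}\label{sec:moment}

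In this section we prove Proposition~\ref{prop:moment}. We first show that few particles can live outside the core. We then extract a tree by compactness and count its copies in the genealogy.

\subsection*{The population outside the core}

\begin{lemma}\label{lem:crowd}
Let $R\in\cS$ and $s\in[0,1]$, and let $U\subset\R^d$ be a compact set disjoint from $D_R(s)$. There is $\eps_0>0$ such that, for large $T$,
\[
\P\big(\rho(\cR_T,R)<\eps_0\text{ and at least }T^2\text{ particles lie in }U\text{ at time }s\big)\le2^{-T^2}.
\]
\end{lemma}

\begin{proof}
The function $y\mapsto\max_{(t,x)\in\cC(s,y)}\dist(x,R(t))$ is continuous and positive on $U$. Let $2\eps_0$ be its minimum there. By Lemma~\ref{lem:basic}(b), for large $T$ the descendants of a particle at $(s,y)$ are $\eps_0$-dense in every slice of $\cC(s,y)$ with probability at least $1/2$, uniformly in $(s,y)$. If this happens for one particle in $U$, then $\rho(\cR_T,R)\ge\eps_0$. Distinct particles evolve independently.
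\end{proof}

\subsection*{A limiting tree}

Write $\kappa=\kappa(R)<\infty$ and $P=\{(t_i,y_i):1\le i\le k\}$; we may assume $k\ge1$. Fix $K$ such that $\P(\cG_K^c)\le e^{-(\kappa+1)T}$ for large $T$. Let $\mathbb T$ be the set of trees rooted at $(0,0)$ with $k$ labelled lineages, all $1/3$-H\"older with constant $K$. It is compact for the supremum distance on the data $(\gamma_i,\sigma_{ij})$. On $\cG_K$, any $k$ particles alive at time $1$, distinct or not, span an element of $\mathbb T$. For $\cT\in\mathbb T$, let
\[
E(\cT,\eps)=\{\rho(\cR_T,R)<\eps\}\cap\cG_K\cap\{\text{some $k$ particles span a tree within $\eps$ of $\cT$}\}.
\]

\begin{lemma}\label{lem:limit}
There is $\cT\in\mathbb T$, contained in $R$ and visiting $P$, such that
\begin{equation}\label{eq:limit}
\limsup_{T\to\infty}\frac1T\log\P\big(E(\cT,\eps)\big)\ge-\kappa\qquad\text{for all }\eps>0.
\end{equation}
\end{lemma}

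\begin{proof}
Let $\mathbb T_\eps$ be the compact set of trees in $\mathbb T$ such that $|\gamma_i(t_i)-y_i|\le\eps$ and $\dist(\gamma_i(t),R(t))\le\eps$ for all $i$ and $t$. On $\{\rho(\cR_T,R)<\eps\}\cap\cG_K$, some $k$ particles span an element of $\mathbb T_\eps$. Cover $\mathbb T_\eps$ by finitely many balls of radius $\eps$ centered in $\mathbb T_\eps$. By the definitions of $\kappa$ and $K$, one of the centers, say $\cT_\eps$, satisfies $\limsup_TT^{-1}\log\P(E(\cT_\eps,\eps))\ge-\kappa$.

Let $\cT$ be the limit of $\cT_{\eps_j}$ along some sequence $\eps_j\to0$. It lies in $R$ and visits $P$. For any $\eps>0$, we have $E(\cT_{\eps_j},\eps_j)\subset E(\cT,\eps)$ when $j$ is large, which gives \eqref{eq:limit}.
\end{proof}

\subsection*{The proof of Proposition~\ref{prop:moment}}

Let $\cT$ be given by Lemma~\ref{lem:limit}, and let $\cT'$ be a pruning. Take $\delta>0$ such that no positive multiple of $\delta$ is one of the $\sigma_{ij}$. The points of $\cT'$ at the times $0,\delta,2\delta,\dots$ are the vertices of a finite combinatorial tree, which we call the skeleton. An edge of the skeleton is \emph{simple} if its initial vertex has only one child. The skeleton has at most $k$ leaves, so at most $2k$ edges are not simple. A simple edge $e$ from $(s,y)$ to $(s+\delta,y+\Delta_e)$ is \emph{shaded} if
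\[
\overline B(y,2K\delta^{1/3})\cap D_R(s+\delta)=\emptyset.
\]
We set $V_e=1$ for shaded edges and $V_e=-\ls^2$ for the other simple edges.

Let $\eps$ be small, depending on $\delta$. On $E(\cT,\eps)$, the skeleton embeds in the genealogy: distinct vertices of a given time correspond to distinct particles, and parents correspond to ancestors. Moreover:
\begin{enumerate}
\item[(i)] along each simple edge $e$, the displacement is within $2\eps$ of $\Delta_e$;
\item[(ii)] along each shaded edge, the initial particle has fewer than $T^2$ descendants at the end of the step, outside an event of probability at most $C2^{-T^2}$.
\end{enumerate}
For (ii), note that on $\cG_K$ all these descendants lie in $\overline B(y,2K\delta^{1/3})$, and apply Lemma~\ref{lem:crowd} to each of the finitely many shaded edges.

We bound the expected number of embeddings that satisfy (i) and (ii). The condition at a vertex involves only the family of the corresponding particle during one step, and it is invariant under translations. By the branching property, the expectation is therefore a product over the vertices that have children. Let $\pi_e$ be the probability that a rescaled Brownian increment of duration $\delta$ is within $2\eps$ of $\Delta_e$. Since the genealogy is independent of the motion, Lemma~\ref{lem:basic}(a) bounds the factors as follows:
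\[
\begin{array}{ll}
e^{\ls^2\delta T}\pi_e&\text{for a simple edge that is not shaded},\\[2pt]
\E\big[n(\delta T);\,n(\delta T)<T^2\big]\pi_e\le T^4e^{-\delta T}\pi_e\quad&\text{for a shaded edge},\\[2pt]
\E[n(\delta T)^j]\le C_je^{j\ls^2\delta T}&\text{for a vertex with $j\ge2$ children}.
\end{array}
\]
Also, $T^{-1}\log\pi_e\to-(|\Delta_e|-2\eps)_+^2/(4\delta)$. We compare with \eqref{eq:limit} and let $\eps\to0$ to obtain
\begin{equation}\label{eq:discrete}
\sum_{e\text{ simple}}\Big(\frac{|\Delta_e|^2}{4\delta}+V_e\delta\Big)\le\kappa+2k\ls^2\delta.
\end{equation}

Now let $\delta\to0$. The simple edges cover portions of $\cT'$ with disjoint interiors. Any compact segment of $\cT'$ that avoids the root, the branch points and the ends is eventually covered by simple edges. Weak lower semicontinuity of the Dirichlet integral on such segments gives
\[
\liminf_{\delta\to0}\sum_{e\text{ simple}}\frac{|\Delta_e|^2}{4\delta}\ge\int_{\cT'}\frac{|\dot\gamma|^2}4\dd t,
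\]
where the right side is infinite unless the lineages of $\cT'$ are in $H^1$. Because $D_R$ is closed, a point of such a segment located outside $D_R$ eventually belongs to a shaded edge. Hence $\liminf\sum_eV_e\delta\ge\int_{\cT'}V_R$ by Fatou's lemma. Thus \eqref{eq:discrete} yields $\widetilde A_R(\cT')\le\kappa$. Since $V_R$ is bounded, the choice $\cT'=\cT$ shows that the lineages are in $H^1$.\qed

\section{The rerouting of trees}\label{sec:reroute}

We turn to Proposition~\ref{prop:reroute}. For $p\in R$ and a finite set $Q$, let $W(p,Q)$ be the infimum of $A_R$ over the trees rooted at $p$ that visit $Q$.

\subsection*{The exit from a cone}

\begin{lemma}\label{lem:cone}
Let $p=(s,y)\in D_R$ and $p'=(s',y')$ with $s'>s$ and $\phi_p(p')>0$. Then
\[
W(p,Q)\le\big(W(p',Q)-\phi_p(p')\big)_+.
\]
\end{lemma}

\begin{proof}
Take a tree $\cT$ of finite action which is rooted at $p'$ and visits $Q$. Its root satisfies $|y'-y|<c_*(s'-s)$. Stop each lineage at the first time $t$, if any, at which $|\gamma(t)-y|=c_*(t-s)$. This defines finitely many stopping points, none of which descends from another.

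We build a tree $\cT^*$ rooted at $p$. It contains a lineage at rest at $y$. For each point of $Q\cap\cC(p)$, it contains the segment from $p$ to that point, continued at rest. For each stopping point, it contains the segment from $p$ to that point, followed by the subtree of $\cT$ issued from it. The tree $\cT^*$ visits $Q$, because $\cT$ lies in $\cC(p)$ until it is stopped. The new pieces lie in $\cC(p)\subset D_R$ and have speed at most $c_*$, so their action vanishes.

If there is no stopping point, then $A_R(\cT^*)=0$. Otherwise, we have discarded a path $\gamma$ from $p'$ to a stopping point $(t,x)$. Preceded by the segment from $p$ to $p'$, it joins $p$ to $(t,x)$. The Cauchy--Schwarz inequality gives
\[
-\phi_p(p')+\int_{s'}^t\Big(\frac{|\dot\gamma|^2}4-\ls^2\Big)\dd t'\ge\frac{|x-y|^2}{4(t-s)}-\ls^2(t-s)=0.
\]
The discarded path thus had action at least $\phi_p(p')$, and $A_R(\cT^*)\le A_R(\cT)-\phi_p(p')$.
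\end{proof}

\subsection*{The proof of Proposition~\ref{prop:reroute}}

For each point of $P$, choose a point of $\cT$ located there. Cut $\cT$ into finitely many edges at these points and at its branch points. Consider an edge $e$, given by $\gamma:[s_0,s_1]\to\R^d$. Let $Q_e$ consist of the points of $P$ chosen at the end of $e$ or among its descendants, and set
\[
w_e(s)=W\big((s,\gamma(s)),Q_e\big),\qquad s_0\le s\le s_1.
\]
This is finite, since a subtree of $\cT$ is a competitor. Let $\tau_e$ be the infimum of the zeros of $w_e$, with $\tau_e=s_1$ if there is none. We claim that
\begin{equation}\label{eq:edge}
w_e(s_0)\le\int_{s_0}^{\tau_e}\ell\dd s+w_e(\tau_e),\qquad\text{and}\qquad w_e(\tau_e)=0\ \text{ if }\tau_e<s_1.
\end{equation}

Prepending a piece of $\gamma$ to a tree shows that
\begin{equation}\label{eq:mono}
w_e(s)\le w_e(s')+\int_s^{s'}\ell_+\qquad\text{for }s<s'.
\end{equation}
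This gives the second assertion in \eqref{eq:edge}. It also shows that $\Phi(s)=w_e(s)+\int_{s_0}^s\ell_+$ is nondecreasing. Hence $w_e$ is differentiable almost everywhere, and $w_e'\ge-\ell_+$.

Let $s\in(s_0,\tau_e)$ be a time at which $w_e$ and $\gamma$ are differentiable and $\ell(s)<0$. Then $p=(s,\gamma(s))\in D_R$, and
\[
\phi_p(s',\gamma(s'))=-\ell(s)(s'-s)+o(s'-s)>0\qquad\text{as }s'\downarrow s.
\]
Since $w_e(s)>0$, Lemma~\ref{lem:cone} gives $w_e(s)\le w_e(s')-\phi_p(s',\gamma(s'))$, so $w_e'(s)\ge-\ell(s)$. We conclude that $w_e'\ge-\ell$ almost everywhere on $(s_0,\tau_e)$. As $\Phi$ is monotone,
\[
\Phi(\tau_e)-\Phi(s_0)\ge\int_{s_0}^{\tau_e}\Phi'\ge\int_{s_0}^{\tau_e}(\ell_+-\ell).
\]
This is the first assertion in \eqref{eq:edge}.

Trees with a common root can be joined. Therefore $w_e(s_1)\le\sum_{e'}w_{e'}(s_1)$, where the sum runs over the edges issued from the end of $e$. If $s_1=1$, the sum is empty and $w_e(s_1)=0$. Likewise, $W((0,0),P)\le\sum_ew_e(0)$, with the sum over the edges issued from the root.

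We now apply \eqref{eq:edge} repeatedly, starting from the root. We keep each edge up to the time $\tau_e$, and we pass to its children only if $\tau_e=s_1$. The portions we keep form a pruning $\cT'$, and $W((0,0),P)\le\widetilde A_R(\cT')$.\qed

\section{The lower bound}\label{sec:lower}

Here we prove Proposition~\ref{prop:lower}. Assume that $I(R)<\infty$, and fix $\eps\in(0,1)$. We construct an event of probability at least $e^{-T(I(R)+\eps+o(1))}$ on which $\rho(\cR_T,R)\le C\eps$, with a numerical constant $C$. This is enough, since $\eps$ is arbitrary.

\subsection*{The choice of a tree}

If $A_R(\cT)\le I(R)+1$, each lineage of $\cT$ satisfies $\int|\dot\gamma|^2/4\le I(R)+1+\ls^2$. All such lineages thus share a modulus of continuity. Let $P$ be a union of finite $\eps$-nets of the slices $R(t)$ over a sufficiently fine grid of times. By \eqref{eq:I}, we obtain a tree $\cT$ contained in $R$, with $A_R(\cT)\le I(R)+\eps$, whose slice at every time $t$ is $3\eps$-dense in $R(t)$.

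Choose $\delta>0$ so small that the lineages of $\cT$ oscillate by less than $\eps$ on time intervals of length $\delta$, and
\begin{equation}\label{eq:delta}
\frac{\eps^2}{4\delta}-\ls^2\delta>I(R)+1,\qquad 4\ls\delta<\eps.
\end{equation}
Partition $[0,1]$ into $n$ steps of length at most $\delta$, so that all separation times are partition points. This cuts $\cT$ into edges. Let $\tau_e$ and $\Delta_e$ be the duration and the displacement of the edge $e$. We call $e$ \emph{free} if it meets $D_R$ and \emph{solitary} if it does not, and we set
\[
a_e=\Big(\frac{|\Delta_e|^2}{4\tau_e}-\ls^2\tau_e\Big)_+\ \text{ if $e$ is free},\qquad
a_e=\frac{|\Delta_e|^2}{4\tau_e}+\tau_e\ \text{ if $e$ is solitary}.
\]
Jensen's inequality gives $\sum_ea_e\le A_R(\cT)$.

\subsection*{The marked particles}

We assign a marked particle to each vertex, beginning with the initial particle at the root. Consider a vertex from which $j\ge1$ edges are issued. We ask that, during one unit of real time, its marked particle turn into exactly $j$ particles and that all of them stay within real distance $1$ of its starting point. Since $p_2>0$, this has a probability bounded below. We assign one of the $j$ particles to each edge. Let $\zeta=\eps/(2n)$. For the rest of the step we ask the following.

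If $e$ is solitary, its particle does not branch, stays within $\eps$ of its starting point, and has a total displacement within $\zeta$ of $\Delta_e$. It is marked at the end of the step. By Schilder's theorem, this has probability at least $e^{-T(a_e+o(1))}$.

If $e$ is free, some descendant of its particle has a total displacement within $\zeta$ of $\Delta_e$, and we mark one such descendant. In addition, all descendants stay within $\eps$ of the starting point, and there are at most $e^{2\ls^2\delta T}$ of them. The first requirement has probability at least $e^{-T(a_e+o(1))}$ by Lemma~\ref{lem:basic}(c). By a first moment bound, the second fails with probability at most $e^{-T(\eps^2/(4\delta)-\ls^2\delta+o(1))}$, which is negligible in comparison by \eqref{eq:delta}. By Lemma~\ref{lem:basic}(a), the third fails with probability at most $C_je^{-j\ls^2\delta T}$ for every $j$.

By the branching property, all these requirements hold together with probability at least $e^{-T(A_R(\cT)+o(1))}$. In that case, for large $T$, the marked particles are within $\eps$ of their vertices. The family attached to an edge stays within $C\eps$ of that edge during the step. In particular, every point of $R(t)$ is within $C\eps$ of $\cR_T(t)$.

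\subsection*{The proof of Proposition~\ref{prop:lower}}

It remains to control the descendants of unmarked particles. These particles appear only at the ends of free edges, so their number is $O(e^{2\ls^2\delta T})$. A free edge that ends at the time $s'$ contains a point $(s,y)\in D_R$, and then $(s',y)\in D_R$ as well. Thus each unmarked particle starts within $C\eps$ of a point whose cone lies in $R$.

By Lemma~\ref{lem:basic}(b), its descendants leave the $\eps$-neighborhood of its own cone with probability at most $C_\eps e^{-\ls\eps T/2}$. By \eqref{eq:delta} and a union bound, with conditional probability tending to $1$ this happens for none of the unmarked particles. Then $\rho(\cR_T,R)\le C\eps$.\qed

\section{The particle numbers --- Proof of Theorem~\ref{thm:density}}\label{sec:density}

The theorem is a consequence of the following lemma.

\begin{lemma}\label{lem:density}
For all $R\in\cS$ and $\eta>0$,
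\[
\lim_{\eps\to0}\limsup_{T\to\infty}\frac1T\log\P\big(\rho(\cR_T,R)<\eps,\ |F_T-F_R|>\eta\big)=-\infty.
\]
\end{lemma}

Indeed, the lemma and \eqref{eq:local} give the analogue of \eqref{eq:local} at each point of $\cS\times\R$, and likewise for finitely many pairs $(t,g)$. Exponential tightness follows from that of $\cR_T$ and from $\P(n(T)>e^{MT})\le e^{(\ls^2-M)T}$. We prove the two halves of the lemma separately.

\subsection*{The lower bound on $F_T$}

If $\rho(\cR_T,R)<\eps$ and $\eps$ is small, then $F_T\ge\max_{R(t)}g-\eta$. It therefore suffices to fix $p=(s,y)\in D_R$ with $s<t$ and a point $x$ with $\phi_p(t,x)>0$, and to show that $F_T\ge g(x)+\phi_p(t,x)-\eta/2$ outside a negligible event.

Let $\delta>0$ be small and $\eps\le\delta$. We have $R(s+\delta)\supset\overline B(y,c_*\delta)$. On $\{\rho(\cR_T,R)<\eps\}$, there are thus at least $\lfloor c_*\delta/\eps\rfloor$ particles within $(c_*+1)\delta$ of $y$ at the time $s+\delta$. By Lemma~\ref{lem:basic}(a,b), each of them has, at the time $s+2\delta$, at least $T^2$ descendants within $2(c_*+1)\delta$ of $y$, except with probability $e^{-c_\delta T}$. They all fail with probability at most $e^{-c_\delta T\lfloor c_*\delta/\eps\rfloor}$, and this exponential rate diverges as $\eps\to0$.

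Suppose that one of them succeeds. We apply Lemma~\ref{lem:basic}(c) with $v=(x-y)/(t-s)$ and $\zeta=\delta$ to its $T^2$ descendants. With probability at least $1-2^{-T^2}$, one of these has at least $e^{T(\phi_p(t,x)-C\delta)}$ descendants within $C\delta$ of $x$ at the time $t$. For small $\delta$, this gives the desired bound.

\subsection*{The upper bound on $F_T$}

Choose an integer $n$ such that $\delta=t/n$ satisfies $\ls^2\delta\le\eta$, and set $t_l=l\delta$. For $\alpha>0$, let $U_l$ be the open $\alpha$-neighborhood of $D_R(t_l)$ when $l<n$, and let $U_n$ be that of $R(t)$. Define $G_n=e^{Tg}\one_{U_n}$ and, by backward induction,
\[
G_l(y)=\one_{U_l}(y)\,\E\Big[\sum_vG_{l+1}\big(y+X_v(\delta T)/T\big)\Big].
\]
Dropping the intermediate indicators, we find, uniformly in $y\in U_l$ and for $l<n$,
\[
\frac1T\log G_l(y)\le\sup_{x\in U_n}\big[g(x)+\phi_{(t_l,y)}(t,x)\big]+o(1).
\]
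For $y\in D_R(t_l)$ and $x\in R(t)$, the bracket is at most $F_R$. We can thus fix $\alpha$ so that $G_l\le e^{T(F_R+\eta)}$ for all $l\le n$ and all large $T$. Let $M_l$ be the sum of $G_l$ over the particles alive at the time $t_l$. If $\rho(\cR_T,R)<\eps\le\alpha$, then $M_n=e^{TF_T}$.

For small $\eps$, the following two properties hold on $\{\rho(\cR_T,R)<\eps\}$ outside an event of superexponentially small probability. First, by Lemma~\ref{lem:crowd}, fewer than $T^2$ particles lie outside $U_l$ at each time $t_l<t$. Second, no particle has more than $e^{2\eta T}$ descendants after one step. Indeed, by Lemma~\ref{lem:basic}(a) the second property fails with probability at most $ne^{\ls^2T}C_je^{-j\eta T}$ for every $j$.

Write $M_{l+1}=\sum_vY_v$, where $v$ runs over the particles alive at $t_l$ and $Y_v$ is the contribution of the descendants of $v$. By the second property, $Y_v\le\Lambda:=e^{T(F_R+3\eta)}$. By the first, the particles outside $U_l$ contribute at most $T^2\Lambda$. Given the past, the remaining $Y_v$ are independent and their means sum to $M_l$. Using $e^u\le1+2u$ on $[0,1]$ and Markov's inequality, we get
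\[
\P\Big(\sum_{v\text{ in }U_l}\min\{Y_v,\Lambda\}>2M_l+T^2\Lambda\Big)\le e^{-T^2}.
\]
Hence $M_{l+1}\le2M_l+2T^2\Lambda$ for all $l$, outside a negligible event. Since $M_0\le\Lambda$, we obtain $M_n\le2^{n+2}T^2\Lambda$, and $F_T\le F_R+4\eta$ for large $T$. As $\eta$ is arbitrary, Lemma~\ref{lem:density} follows.\qed

\section{The leaders}\label{sec:leaders}

In this section $d=1$.

\subsection*{The proof of Theorem~\ref{thm:path}}

By the contraction principle, we must show that $I_1(\xi)$ is the infimum of $I(R)$ over all $R$ with $\max R(t)=\xi(t)$ for every $t$.

Let $R$ be such a set, with $I(R)<\infty$. Take trees $\cT_n$ rooted at $(0,0)$ that visit the points $(j/n,\xi(j/n))$, $0\le j\le n$, with $A_R(\cT_n)\le I(R)+1/n$. Let $\xi_n$ be the maximum of the lineages of $\cT_n$. At almost every time, $\dot\xi_n$ is the velocity of a lineage that attains this maximum, so
\[
\int_0^1\Big(\frac{\dot\xi_n^2}4+V_R(t,\xi_n)\Big)\dd t\le I(R)+\frac1n.
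\]
The $\xi_n$ are bounded in $H^1$ and agree with $\xi$ at the times $j/n$. Hence $\xi\in H^1$, $\xi(0)=0$, and $\xi_n\to\xi$ uniformly. The function $V_R$ is lower semicontinuous, and $(t,\xi(t))\notin D_R$ for $t\in O_\xi$. As $1=N-\ls^2$, we conclude that $I_1(\xi)\le I(R)$.

Conversely, suppose that $I_1(\xi)<\infty$. Let $R$ be the union of the graph of $\xi$ and of the cones $\cC(t,\xi(t))$ with $t\notin O_\xi$. Since $O_\xi$ is relatively open, $R\in\cS$, and $\max R(t)=\xi(t)$. Every finite subset of $R$ is visited by a tree made of $\xi$ and of segments of zero action inside these cones. Off $O_\xi$ we have $\dot\xi\ge c_*$ almost everywhere, so this tree has action at most $I_1(\xi)$. Thus $I(R)\le I_1(\xi)$.\qed

\subsection*{The proof of Theorem~\ref{thm:gap}}

For a solitary segment of duration $\tau$ and displacement $c_*\tau+y$, the cost is
\begin{equation}\label{eq:segment}
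\tau+\frac{(c_*\tau+y)^2}{4\tau}=N\tau+\ls y+\frac{y^2}{4\tau}\ge\theta_+y.
\end{equation}
When $y>0$, equality holds for $\tau=y/(2\sqrt N)$. We also set
\[
\psi(a)=\min_{0<S\le2}\Big(\frac S2+\frac{a^2}{4S}\Big)=\begin{cases}a/\sqrt2&\text{if }a\le\sqrt8,\\ 1+a^2/8&\text{if }a\ge\sqrt8,\end{cases}
\]
and note that $\psi'\ge1/\sqrt2$. The rate in the theorem is $\theta_+a$ for $a\le a_c$ and $1+\psi(a)$ for $a\ge a_c$.

On the event under consideration, $\cR_T$ belongs to the closed set of those $R$ for which $R(1)$ consists of a point $b$ and of a nonempty set with maximum $z\le b-a$. For such $R$, the part of $D_R$ before time $1$ lies in $\mathcal H=\{(t,y):y+c_*(1-t)\le z\}$. A tree that visits $(1,b)$ and $(1,z)$ has lineages $\gamma_1$ and $\gamma_2$ ending at these points.

Suppose first that $\gamma_1$ meets $\mathcal H$, for the last time at $1-\tau$. Then the action is at least $N\tau+\ls a+a^2/(4\tau)$. This is at least $\theta_+a$. For $a\ge\sqrt8$, it is also at least $\ls a+a^2/4\ge2+a^2/8$.

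Otherwise, $\gamma_1$ stays outside the core. Let the two lineages separate at the time $1-\tau$, and let $\gamma_2$ first meet $\mathcal H$ at the time $1-\tau+s$. With $u=\tau-s\ge0$ and $S=\tau+s\le2$, we have $\gamma_1(1)-\gamma_2(1-\tau+s)\ge a+c_*u$. By the Cauchy--Schwarz inequality, the action is at least
\[
1+s+\frac{(a+c_*u)^2}{4S}\ge1+\psi(a+c_*u)-\frac u2\ge1+\psi(a).
\]
In both cases the action is at least the stated rate. Theorem~\ref{thm:main} now gives the upper bound on the probability.

For the lower bound with $a\le a_c$, let $\tau=a/(2\sqrt N)<1$. With probability tending to $1$, the leader at the real time $(1-\tau)T$ is above $(c_*(1-\tau)-\eps)T$, there are other particles, and their descendants end below $(c_*+\eps)T$. Independently, we ask the leader to stop branching and to advance by at least $(c_*\tau+a+2\eps)T$. By \eqref{eq:segment}, this costs $\theta_+a+O(\eps)$.

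For $a\ge a_c$, let $\tau=\min\{a/\sqrt8,1\}$. We ask that there be a single branching event before $T$, that it be binary and occur within one unit of the real time $(1-\tau)T$, and that the two particles end at least $aT$ apart. This costs $1+\tau+a^2/(8\tau)=1+\psi(a)$.\qed

\subsection*{The proof of Theorem~\ref{thm:tip}}

We begin with the function $J$. It is subadditive with respect to partitions of $\{1,\dots,k\}$, entries $w_i=0$ do not affect it, and $J(w)\ge\theta_+w_1$ by \eqref{eq:segment}. It is Lipschitz: if $|w-w'|_\infty\le\eps$, we may shift a forest for $w'$ earlier by $\eps$ and extend it to $w$ by $k$ segments, at an extra cost $C\eps$.

For $k=1$, \eqref{eq:segment} gives $J=\theta_+w_1$. For $k=2$, two separate trees cost $\theta_+(w_1+w_2)$. Consider instead one tree that splits at $(-\tau,\bar w-u)$, where $\bar w=(w_1+w_2)/2$, and put $g=(w_1-w_2)/2$. Its cost is at least
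\[
\theta_+(\bar w-u)+2N\tau+2\ls u+\frac{u^2+g^2}{2\tau}\ge\theta_+\bar w-\theta_-u+2\sqrt{N(u^2+g^2)}\ge\theta_+\bar w+g\sqrt{4N-\theta_-^2}.
\]
The last bound is attained at $u=g\theta_-/\sqrt{4N-\theta_-^2}\le\bar w$, where the other two can be attained as well. Taking $w=(a+b,b)$ gives the minimum in \eqref{eq:two}. It is continuous and increasing in $a$ and $b$, so \eqref{eq:two} will follow from the large deviation principle.

\medskip\noindent\emph{Tightness.} Uniformly in $t$, we have $\P(|x_1(t)-m(t)|>y)\le Ce^{-cy}$; see the proof of Lemma~3.1 in~\cite{BBGMRR}. For $y\le t$, this extends to
\begin{equation}\label{eq:tight}
\P\big(x_1(t)>m(t)+y\ \text{ or }\ x_{k+1}(t)<m(t)-y\big)\le C_ke^{-cy},
\end{equation}
with the convention $x_{k+1}(t)=-\infty$ if $n(t)\le k$. Indeed, let $\alpha=1/(6c_*)$. Outside an event of probability $C_ke^{-cy}$, there are at least $k+1$ particles at the real time $\alpha y$, all above $-2c_*\alpha y$, and each of the first $k+1$ has a descendant at the time $t$ which has advanced by at least $m(t-\alpha y)-y/2$. These descendants lie above $m(t)-y$.

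By \eqref{eq:tight}, $W_{t,L}$ is exponentially tight, so we only need to estimate the probabilities of small balls. Given a reference point $z$, we say that a particle at position $X$ at the real time $t-sL$ has \emph{height} $(X-z)/L+c_*s$.

\medskip\noindent\emph{Upper bound.} Fix $w$, let $j$ be the number of its positive entries, and assume $j\ge1$. Fix a large $K$ and a small $\eps<w_j/4$. For an integer $z$, let
\[
E_z=\big\{x_{k+1}(t)\in[z-1,z],\ |W_{t,L}-w|_\infty<\eps\big\}.
\]
By \eqref{eq:tight}, up to an error $e^{-KL}$ it suffices to consider $O(L)$ values of $z$. On $E_z$, at most $k$ particles end at a positive height, and the $i$th ends within $2\eps$ of $w_i$.

Stop each lineage at the first moment in $[t-KL,t]$ at which its height is at least $\eps$. The stopped particles form a stopping line and initiate independent BBMs~\cite{Chauvin}. By Lemma~\ref{lem:basic}(b), each has a descendant ending at a positive height with probability at least $1/2$. On $E_z$ there are therefore fewer than $L^2$ stopped particles, outside an event of superexponentially small probability. The first $j$ leaders descend from stopped particles, and this partitions $\{1,\dots,j\}$ into blocks. There are at most $L^{2j}$ ways to assign the leaders to stopped particles.

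Consider the BBM initiated by the ancestor of a block $B$, recentered and rescaled by $L$, on the time interval $[0,K]$. Its range belongs to the set $E_B$ of those $R$ with the following property. There exist $s\in[0,K]$ and $b\ge\eps$, with $s=K$ or $b=\eps$, such that $R(s)+b-c_*s$ has at most $k$ positive points and meets $[w_i-2\eps,w_i+2\eps]$ for each $i\in B$. The set $E_B$ is closed, because $b$ stays bounded along convergent sequences.

Let $R\in E_B$, and assign the height $y+b-c_*s'$ to the point $(s',y)$. A point with $s'<s$ and positive height is not in $D_R$, since its cone contains infinitely many points of positive height at the time $s$. Take a tree in $R$ that visits, at the time $s$, a point of height $w_i'\in[w_i-2\eps,w_i+2\eps]$ for each $i\in B$. Follow these lineages backward until they first reach the height $\eps$. If one of them never does, then $b>\eps$, so $s=K$ and the action is at least $K$. Otherwise we obtain a forest rooted at the height $\eps$, and the action is at least $J((w_i'-\eps)_{i\in B})$. Hence
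\[
\inf_{E_B}I\ge\min\{K,J((w_i)_{i\in B})\}-C\eps.
\]
We apply Theorem~\ref{thm:main} to each block and use independence and the subadditivity of $J$. This gives
\[
\limsup\frac1L\log\P\big(|W_{t,L}-w|_\infty<\eps\big)\le-\min\{K,J(w)\}+C\eps.
\]
We let $\eps\to0$ and then $K\to\infty$.

\medskip\noindent\emph{Lower bound.} As $J$ is continuous, we may assume $w_1>\dots>w_k>5\eps$. Take a forest with $k$ lineages, straight edges and cost at most $J(w)+\eps$. Let its roots be at the times $-s_1,\dots,-s_q>-K$, and measure heights from $z=m(t)$.

By \eqref{eq:tight} and $t/L\to\infty$, the first $q+1$ particles at the time $t-KL$ have heights $o(1)$ in probability. For $l\le q$, let $u_l$ be the rightmost descendant of the $l$th of them at the time $t-s_lL$. By Lemma~\ref{lem:basic}(b) and \eqref{eq:tight}, the following holds with probability tending to $1$: each $u_l$ has height in $(-\eps,\eps)$, and so does the rightmost particle at the time $t$ among those that descend from none of the $u_l$. This event is independent of the subtrees issued from the $u_l$.

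We force the subtree of $u_l$ to follow the $l$th tree within $\eps$, with exactly the prescribed branchings, as we did for solitary edges in Section~\ref{sec:lower}. This has probability at least $e^{-L(J(w)+\eps+o(1))}$, and it implies $|W_{t,L}-w|_\infty\le3\eps$. The large deviation principle follows.

\medskip\noindent\emph{The limit $t\to\infty$.} For each $L$, choose $t(L)\ge L^2$ such that the law of $W_{t(L),L}$ is within Prokhorov distance $e^{-L^2}$ of its limit. The two families are exponentially equivalent, so they satisfy the same principle.\qed

\appendix
\section{The proof of Lemma~\ref{lem:basic}}\label{sec:app}

(a) The process $n(r)$ dominates a Yule process, whose law at the time $r$ is geometric with parameter $e^{-r}$. This gives the first bound. By \eqref{eq:hyp},
\[
\frac{\mathrm d}{\mathrm dr}\E[n(r)^j]\le j\ls^2\,\E[n(r)^j]+C_j\,\E[n(r)^{j-1}],
\]
and the second bound follows by induction on $j$.

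(b) Biggins' shape theorem~\cite{Biggins1} states that, almost surely, the Hausdorff distance between $\{X_v(r)\}$ and $\overline B(0,c_*r)$ is $o(r)$. This gives the first statement. For a unit vector $e$, the sum $\sum_ve^{\ls(e\cdot X_v(r)-c_*r)}$ is a martingale of mean one. By the maximal inequality, some particle ever satisfies $e\cdot X_v(r)>c_*r+\eps T/2$ with probability at most $e^{-\ls\eps T/2}$. A sum over a sufficiently fine finite net of directions gives the second statement.

(c) The first statement is Biggins' law of large numbers for local counts~\cite{Biggins2}. It implies the second when $|v|\le c_*$. For $|v|>c_*$, we recall the argument of Freidlin~\cite{Freidlin}. We may assume that $\zeta$ is small. Let $u(s,x)$ be the probability that a BBM started at $x$ has a particle in $B(rv,\zeta r)$ at the real time $s$. It solves \eqref{eq:kpp}, so, with $\beta$ a Brownian motion with generator $\Delta$,
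\[
u(r,0)=\E\Big[\exp\Big(\int_0^r\frac{f(u)}u(r-s,\beta_s)\dd s\Big);\ \beta_r\in B(rv,\zeta r)\Big].
\]
The tube $\{|\beta_s-sv|<\zeta r\text{ for all }s\le r\}$ has probability at least $e^{-r(|v|^2/4+o(1))}$. In this tube, if $r-s\ge C_v\zeta r$, the distance from $\beta_s$ to the ball is at least $(r-s)(|v|+c_*)/2$. A first moment bound then gives $u(r-s,\beta_s)=o(1)$ uniformly, so that $f(u)/u=\ls^2-o(1)$. As $f\ge0$, we find
\[
\liminf_{r\to\infty}\frac1r\log u(r,0)\ge(1-C_v\zeta)\ls^2-\frac{|v|^2}4.
\]
The left side is nondecreasing in $\zeta$, so we may let $\zeta\to0$ on the right.

(d) The expected number of particles at the real time $T$ is $e^{\ls^2T}$. Each rescaled ancestral path is $T^{-1/2}$ times a Brownian motion on $[0,1]$, whose $1/3$-H\"older seminorm has a Gaussian tail by Fernique's theorem. A first moment bound completes the proof.\qed

\end{document}
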